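# Strictly positive fixed points over set theories: conservation with Strong Collection, induction and coinduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai proved that an intuitionistic fixed point of a strictly positive operator, with Foundation extended to the new language, is conservative over every classical set theory containing a basic theory BS. We strengthen this in four ways.

- Strong Collection and Dependent Choice can also be extended to the new language when the base theory has them.
- The fixed points can be greatest fixed points with full coinduction, nested arbitrarily. Over ZF, least fixed points with full induction can be added as well.
- The base theory can be intuitionistic, and as weak as adjunctive set theory with ∈-induction.
- At each fixed nesting depth, the fixed points can be eliminated in polynomial time.

In particular, the intuitionistic strictly positive μ-calculus over ZF, with Replacement for all formulas, is conservative over ZF. One further instance of Separation makes it prove Con(ZF).

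## 1. Background and results

### 1.1 Previous results

A predicate variable occurs *strictly positively* in a formula if it occurs in no antecedent of an implication.

Over Heyting arithmetic HA, partial conservation results for fixed point axioms $\forall x(Q(x)\leftrightarrow\Phi(Q,x))$ were obtained by Buchholz [6], Arai [2], and Rüede and Strahm [15]. Arai [3] then proved that finitely iterated strictly positive fixed points are fully conservative over HA. Granberg Olsson and Leigh [11] gave a new proof for the non-iterated theory.

For set theories, the best result I know is Arai's [4]. The theory $\mathrm{FiX}^i(T)$ has intuitionistic logic, the theorems of $T$, one strictly positive fixed point axiom, and ∈-induction for all formulas. It is conservative over every classical $T\supseteq\mathsf{BS}$. Here BS consists of Extensionality, ∈-induction, and closure under nine rudimentary functions. The proof is a Gentzen-style ordinal analysis. The fixed point is not asserted to be least or greatest, and no schema other than ∈-induction is extended.

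Extending further schemata is delicate. A classical compositional truth predicate over ZF is conservative with either Separation or plain Collection extended to it, but with Replacement it proves Con(ZF). See Enayat [9].

### 1.2 The theories

Logic is intuitionistic throughout, and $\neg A$ means $A\to\bot$. A classical theory in a language $L$ is treated as an intuitionistic theory containing excluded middle for $L$-formulas.

*Formulas* are generated from $\bot$, atomic $L$-formulas and atoms $X(t)$, where $X$ is a predicate variable, by
$$A\wedge B,\quad A\vee B,\quad A\to B,\quad \forall xA,\quad \exists xA,\quad (\mu Yy.B)(t),\quad(\nu Yy.B)(t).$$
In $A\to B$ we require $A$ to be *proper*, meaning that it has no free predicate variables. Thus fixed points may have parameters and may be interleaved, and proper fixed point formulas may occur negatively in later operators. This is essentially the language of Berger and Tsuiki [5].

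Let $P$ be $\mu Yy.B$ or $\nu Yy.B$, without free predicate variables, and let $A(y)$ be proper. The fixed point axioms are:

- **(Fix)** $P(y)\leftrightarrow B[P/Y]$.
- **(Ind)** For $\mu$: $\ \forall y(B[A/Y]\to A)\to\forall y(P(y)\to A)$.
- **(Coind)** For $\nu$: $\ \forall y(A\to B[A/Y])\to\forall y(A\to P(y))$.

We also consider transfinite induction along an $L$-definable relation $\prec$, Strong Collection, and Relativized Dependent Choice. Parameters are allowed in $A$ and $B$.

- **TI(≺)** $\ \forall x(\forall y(y\prec x\to A(y))\to A(x))\to\forall xA(x)$.
- **SC** $\ \forall x\in a\,\exists y\,A\to\exists b\,(\forall x\in a\,\exists y\in b\,A\wedge\forall y\in b\,\exists x\in a\,A)$.
- **RDC** $\ \forall x(A(x)\to\exists y(A(y)\wedge B(x,y)))\to\forall x\big(A(x)\to\exists g\,[\mathrm{Fn}(g,x)\wedge\forall u\forall v(\mathrm{Nx}(g,u,v)\to A(u)\wedge B(u,v))]\big)$.

Here $\mathrm{Fn}(g,x)$ says that $g$ is a function on $\omega$ with $g(0)=x$, and $\mathrm{Nx}(g,u,v)$ is $\exists n\in\omega\,(g(n)=u\wedge g(n+1)=v)$. SC implies both Collection and Replacement.

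Let **AS** be the intuitionistic theory with Extensionality, Empty Set, Adjunction ($x\cup\{y\}$ exists) and TI(∈). For CZF and IZF see [1].

A set $\mathcal S$ of the above schemata is *available in $T$* if $T$ proves all their $L$-instances and the following hold:

- If $\mathrm{SC}\in\mathcal S$, then $T\supseteq\mathsf{AS}+\text{Union}$.
- If $\mathrm{RDC}\in\mathcal S$, then $T\supseteq\mathsf{CZF}$ and $\mathrm{TI}(\in),\mathrm{SC}\in\mathcal S$.

The theory $T^{\mu\nu}(\mathcal S)$ consists of $T$, the fixed point axioms, and the equality axioms and schemata in $\mathcal S$ for **all** proper formulas. The theory $T^\nu(\mathcal S)$ is defined in the same way in the language without $\mu$.

We say that $T$ *has lists* if it has a definable constant $0$, a definable function $\langle x,y\rangle$, and formulas $\mathrm{List}(s)$ and $t\sqsubseteq s$ for which it proves:

1. Pairing is injective, and $\langle x,y\rangle\ne0$.
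2. $\mathrm{List}(0)$, $\ \mathrm{List}(s)\to\mathrm{List}(\langle x,s\rangle)$, and the corresponding induction schema for all $L$-formulas.
3. $t\sqsubseteq0\leftrightarrow t=0$, and for lists $s$, $\ t\sqsubseteq\langle x,s\rangle\leftrightarrow t=\langle x,s\rangle\vee t\sqsubseteq s$.

Equality need not be decidable.

A *class* is always an $L$-definable class with parameters. Given a formula $e(q,p)$, a class $C$ is *$e$-progressive* if $\forall q(\forall p(e(q,p)\to C(p))\to C(q))$. We say that $T$ *has accessible parts* if for every $L$-formula $e$, possibly with parameters, there is a class $\mathrm{Acc}_e$ that is provably $e$-progressive and provably contained in each $e$-progressive class.

### 1.3 New results

**Theorem 1.** *Suppose that $T$ has lists and $\mathcal S$ is available in $T$.*

*(a) $T^\nu(\mathcal S)$ is conservative over $T$ for all $L$-sentences.*

*(b) If $T$ has accessible parts, then so is $T^{\mu\nu}(\mathcal S)$.*

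**Corollary 2.** *The following theories are conservative over $T$. In 1–3, $T$ is a theory in the language $\{\in\}$.*

1. *$T^\nu(\mathrm{TI}(\in))$, for every $T\supseteq\mathsf{AS}$.*
2. *$T^\nu(\mathrm{TI}(\in),\mathrm{SC})$, for every $T\supseteq\mathsf{AS}+\mathrm{Union}+\mathrm{SC}$, such as CZF or IZF.*
3. *$T^{\mu\nu}(\mathrm{TI}(\in),\mathrm{SC})$, for every $T\supseteq\mathsf{ZF}$ and every $T\supseteq\mathsf{IZF}+\mathrm{RDC}$.*
4. *$T^\nu$ with full induction on numbers, for every $T\supseteq\mathsf{HA}$ in the language of arithmetic.*

*In 2 and 3, RDC for all formulas may be added whenever $T\supseteq\mathsf{CZF}+\mathrm{RDC}$, for example when $T=\mathsf{ZFC}$.*

**Theorem 3.** *In each case of Corollary 2, suppose that the axioms of $T$ include the usual axioms of the base theories named there. Fix $d$. There is a polynomial-time algorithm that converts any derivation of an $L$-sentence in the extension, with fixed point operators nested at most $d$ deep, into a $T$-derivation of that sentence.*

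Derivations are Hilbert-style sequences of formulas with justifications, measured in symbols.

Arai's theorem is a special case of Corollary 2(1): BS contains AS, and $Q$ can be read as $\nu Xx.\Phi$. Theorem 3 with $d=1$ shows that $\mathrm{FiX}^i(T)$ has at most polynomial speed-up over $T$. Corollary 2(4) strengthens [3, 11] by adding coinduction and interleaving. Section 8 shows that Separation cannot be added in Corollary 2(3), and that the extra hypothesis of Theorem 1(b) cannot be dropped.

### 1.4 Method and credits

We use realizability by many-valued programs. A program is correct if it has an output and all its outputs are correct. It can return all witnesses of an existential statement, or all collecting sets for an instance of SC. Hence no choice, forcing or ordinal notations are needed.

Several ingredients have precedents.

- Many-valued computation over a structure goes back to Moschovakis [13]. Realizability with inhabited collections of witnesses appears in [8, 12, 14].
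- Proving conservation by making base formulas self-realizing is Goodman's strategy [10].
- Buchholz observed that realizability turns strictly positive operators into accessibility operators (see [7, 15]). The definition of a fixed point of such an operator by finite paths appears in [4, §1].
- Lemma 4(b) is a variant of Aczel's construction of inductively defined classes [1].
- The realizers for induction and coinduction are the usual fold and unfold programs, as in [5].

## 2. Fixed points definable in the base theory

In Sections 2–5, fix $T$ and $\mathcal S$ as in Theorem 1, and add symbols for $0$ and pairing by definitional extension. Statements about classes are schemata proved in $T$. Inductions on formulas take place in the metatheory.

Write $a\,\varepsilon\,C$ for membership in a class, and put $R_x=\{a:\langle x,a\rangle\,\varepsilon\,R\}$. The numerals $0$ and $n+1:=\langle0,n\rangle$ are provably distinct. Tuples $[z_1,\dots,z_k]$ are coded by iterated pairing.

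**Lemma 4.** *Let $\Theta(Z,x)$ be built from arbitrary $L$-formulas and atoms $Z(t)$ by $\wedge,\vee,\exists$.*

*(a) There is a class $I$ with $I(x)\leftrightarrow\Theta(I,x)$ that is contained in every class closed under $\Theta$.*

*(b) If $\mathrm{SC}\in\mathcal S$, then a class $I$ with $I(x)\leftrightarrow\Theta(I,x)$ exists even when $\Theta$ also uses quantifiers $\forall v\in t$.*

*Proof.* In both cases $\Theta$ and its subformulas are monotone in $Z$.

(a) Put $\mathrm{el}(s)=\{x:\exists t\,\langle x,t\rangle\sqsubseteq s\}$. Call a list $s$ *good* if $\Theta(\mathrm{el}(t),x)$ holds whenever $\langle x,t\rangle\sqsubseteq s$. The list $0$ is good and $\mathrm{el}(0)$ is empty. For a list $s$ we have $\mathrm{el}(\langle x,s\rangle)=\{x\}\cup\mathrm{el}(s)$, and $\langle x,s\rangle$ is good iff $s$ is good and $\Theta(\mathrm{el}(s),x)$.

Let $I$ be the union of the classes $\mathrm{el}(s)$ for good $s$. List induction shows that $I(x)\to\Theta(I,x)$, and that $I$ is contained in every class closed under $\Theta$.

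For good $s,s'$ there is a good $s''$ with $\mathrm{el}(s)\cup\mathrm{el}(s')\subseteq\mathrm{el}(s'')$. This follows by induction on $s$: take $s'$ for $s=0$, and if $t''$ works for $t$, then $\langle x,t''\rangle$ works for $\langle x,t\rangle$. Induction on the subformulas $\theta$ of $\Theta$ now gives
$$\theta(I)\to\exists s\,(s\text{ is good}\wedge\theta(\mathrm{el}(s))).$$
Thus $\Theta(I,x)$ yields a good list $\langle x,s\rangle$, and so $I(x)$.

(b) Call a set $d$ *good* if $\forall x\in d\,\Theta(d,x)$. Let $I$ be the union of all good sets. By monotonicity, $I(x)\to\Theta(I,x)$, and the union of a set of good sets is good.

By induction on subformulas, $\theta(I)$ implies $\theta(d)$ for some good $d$. For an $L$-formula take $d=\emptyset$. The cases $Z(t)$, $\vee$ and $\exists$ are immediate, and for $\wedge$ take a binary union. For $\forall v\in t\,\theta$, SC gives a set $D$ of good sets containing a suitable $d$ for each $v\in t$; take $\bigcup D$.

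Hence $\Theta(I,x)$ implies $\Theta(d,x)$ for some good $d$. Then $d\cup\{x\}$ is good, and so $I(x)$. ∎

For an $L$-formula $e$, let $e^*(q,\cdot)$ be the least class that contains $q$ and is closed under $e$-successors. It exists by (a). Its induction principle gives
$$e^*(q,p)\leftrightarrow q=p\vee\exists r\,(e(q,r)\wedge e^*(r,p)).\tag{1}$$

## 3. Programs

Let App be a ternary relation symbol, for now uninterpreted. A *Σ-formula* is built from **arbitrary** $L$-formulas and App-atoms by $\wedge,\vee,\exists$. If $\mathrm{SC}\in\mathcal S$, we also allow $\forall v\in t$.

A *program* is an expression $M=\{u:\sigma\}$, where $\sigma$ is a Σ-formula that may have other free variables. A term $t$, used as a program, means $\{u:u=t\}$. For programs $N(a)$ and $M$, put
$$N(M)=\{u:\exists a\,(a\,\varepsilon\,M\wedge u\,\varepsilon\,N(a))\}.$$
Starting from $fa=\{u:\mathrm{App}(f,a,u)\}$ and the term $\langle a,b\rangle$, this convention defines programs $MN$ and $\langle M,N\rangle$. Application associates to the left.

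Write
$$M\rhd C\quad\text{for}\quad \exists u\,(u\,\varepsilon\,M)\wedge\forall u\,(u\,\varepsilon\,M\to u\,\varepsilon\,C).$$
We use the following immediate rule without comment: if $M\rhd C$, and $N(a)\rhd D$ for all $a\,\varepsilon\,C$, then $N(M)\rhd D$.

**Abstraction.** Let $M(k,x,\bar z)$ be a program with all free variables displayed. The declaration $k:=\lambda x.M$ chooses a fresh numeral $n$ and names the $L$-term $\langle n,[\bar z]\rangle$. Its *equation* is
$$\mathrm{App}(\langle n,[\bar z]\rangle,x,u)\leftrightarrow u\,\varepsilon\,M(\langle n,[\bar z]\rangle,x,\bar z).\tag{2}$$
Thus recursion through $k$ is allowed. If $k$ does not occur in $M$, we simply write $\lambda x.M$ for the term. The notation $\lambda\langle x,y\rangle.M$ abbreviates $\lambda w.\{u:\exists x,y\,(w=\langle x,y\rangle\wedge u\,\varepsilon\,M)\}$.

**Lemma 5.** *For any finitely many abstractions there is an $L$-formula which, substituted for App, makes all their equations provable in $T$.*

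*Proof.* Let $M_n$ be the body of the abstraction with label $n$. Let $\Theta(Z,w)$ be
$$\bigvee_n\exists\bar z,k,x,u\,\big(k=\langle n,[\bar z]\rangle\wedge w=[k,x,u]\wedge u\,\varepsilon\,M_n(k,x,\bar z)\big),$$
with each atom $\mathrm{App}(r,s,t)$ replaced by $Z([r,s,t])$. Take a fixed point $I$ from Lemma 4 and define $\mathrm{App}(k,x,u)$ as $I([k,x,u])$. Injectivity of pairing and distinctness of the labels give (2). ∎

Given a derivation, we shall write down finitely many programs. They depend only on the syntax of the derivation. They mention App as a symbol and never mention the realizability relation. We may therefore collect them first, then define App by Lemma 5, and then define realizability. In all verifications below, App is an $L$-formula satisfying the required equations. In particular, the schemata of $T$ apply to formulas containing it.

## 4. Realizability

For Theorem 1(a), omit everything concerning $\mu$.

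An *environment* $\rho$ assigns classes to predicate variables. Bound variables are always renamed away from its parameters. For each formula $A$ we define $L$-formulas $G_A(a)$ and $E_A^X(a,p)$, whose other free variables are among those of $A$. The class of *realizers* of $A$ is then given by
$$a\,\varepsilon\,\|A\|_\rho\ :\Longleftrightarrow\ G_A(a)\wedge\bigwedge_{X\text{ free in }A}\forall p\,\big(E_A^X(a,p)\to p\,\varepsilon\,\rho(X)\big).\tag{3}$$
For proper $A$ this is just $G_A(a)$, and we omit $\rho$.

Put $E_A^X=\bot$ if $X$ is not free in $A$. The remaining definitions are as follows, with the superscript $X$ suppressed.

| $A$ | $G_A(a)$ | $E_A(a,p)$ |
|---|---|---|
| $L$-atom or $\bot$ | $A$ | $\bot$ |
| $X(t)$ | $0=0$ | $p=\langle t,a\rangle$ |
| $B\wedge C$ | $\exists b,c\,(a=\langle b,c\rangle\wedge G_B(b)\wedge G_C(c))$ | $\exists b,c\,(a=\langle b,c\rangle\wedge(E_B(b,p)\vee E_C(c,p)))$ |
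| $B_0\vee B_1$ | $\bigvee_{i<2}\exists b\,(a=\langle i,b\rangle\wedge G_{B_i}(b))$ | $\bigvee_{i<2}\exists b\,(a=\langle i,b\rangle\wedge E_{B_i}(b,p))$ |
| $\exists xB$ | $\exists x,b\,(a=\langle x,b\rangle\wedge G_B(b))$ | $\exists x,b\,(a=\langle x,b\rangle\wedge E_B(b,p))$ |
| $\forall xB$ | $\forall x\,(ax\rhd G_B)$ | $\exists x,c\,(c\,\varepsilon\,ax\wedge E_B(c,p))$ |
| $B\to C$ | $\forall b\,(G_B(b)\to ab\rhd G_C)$ | $\exists b,c\,(G_B(b)\wedge c\,\varepsilon\,ab\wedge E_C(c,p))$ |

For $P=\mu Yy.B$ or $P=\nu Yy.B$, put
$$g(q):\Leftrightarrow\exists y,a\,(q=\langle y,a\rangle\wedge a0\rhd G_B),$$
$$e_X(q,p):\Leftrightarrow\exists y,a,c\,(q=\langle y,a\rangle\wedge c\,\varepsilon\,a0\wedge E_B^X(c,p)),$$
and write $e$ for $e_Y$. Define
$$G_{P(t)}(a):\Leftrightarrow\forall q\,(e^*(\langle t,a\rangle,q)\to g(q)),$$
$$E^X_{P(t)}(a,p):\Leftrightarrow\exists q\,(e^*(\langle t,a\rangle,q)\wedge e_X(q,p))\qquad(X\ne Y).$$
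In the case of $\mu$, add the conjunct $\mathrm{Acc}_e(\langle t,a\rangle)$ to $G_{P(t)}(a)$.

**Lemma 6.** *The following hold for every environment $\rho$.*

*(i) For $A$ an $L$-atom or $\bot$, $\ a\,\varepsilon\,\|A\|\leftrightarrow A$. Also $\|X(t)\|_\rho=\rho(X)_t$.*

*(ii) Suppressing $\rho$,*
$$\begin{aligned}
\|B\wedge C\|&=\{\langle b,c\rangle:b\,\varepsilon\,\|B\|,\ c\,\varepsilon\,\|C\|\},\\
\|B\vee C\|&=\{\langle0,b\rangle:b\,\varepsilon\,\|B\|\}\cup\{\langle1,c\rangle:c\,\varepsilon\,\|C\|\},\\
\|\exists xB\|&=\{\langle x,b\rangle:b\,\varepsilon\,\|B\|\},\\
\|\forall xB\|&=\{a:\forall x\,(ax\rhd\|B\|)\},\\
\|B\to C\|&=\{a:\forall b\,(b\,\varepsilon\,\|B\|\to ab\rhd\|C\|)\}.
\end{aligned}$$

*(iii) For $P$ as above, let*
$$F_\rho(R)=\{\langle y,a\rangle:a0\rhd\|B\|_{\rho[Y:=R]}\}.$$
*There is a class $P_\rho$ with $P_\rho=F_\rho(P_\rho)$ and $\|P(t)\|_\rho=(P_\rho)_t$. For $\mu$, $F_\rho(R)\subseteq R$ implies $P_\rho\subseteq R$. For $\nu$, $R\subseteq F_\rho(R)$ implies $R\subseteq P_\rho$.*

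*Proof.* Parts (i) and (ii) follow by inserting the table into (3). One uses injectivity of pairing, $0\ne1$, and the intuitionistic laws for $\vee$ and $\exists$ in an antecedent.

For (iii), put
$$H(q):\Leftrightarrow g(q)\wedge\bigwedge_{X\ne Y}\forall p\,(e_X(q,p)\to p\,\varepsilon\,\rho(X)).$$
By (3),
$$q\,\varepsilon\,F_\rho(R)\leftrightarrow H(q)\wedge\forall p\,(e(q,p)\to p\,\varepsilon\,R).\tag{4}$$
Let $N=\{q:\forall r\,(e^*(q,r)\to H(r))\}$. Take $P_\rho=N$ for $\nu$, and $P_\rho=N\cap\mathrm{Acc}_e$ for $\mu$. Expanding (3) gives $\|P(t)\|_\rho=(P_\rho)_t$.

By (1) and (4), $N=F_\rho(N)$. If $R\subseteq F_\rho(R)$, then $R\subseteq H$ and $R$ is closed under $e$-successors. Hence $R\subseteq N$.

The class $\{q:\forall p\,(e(q,p)\to\mathrm{Acc}_e(p))\}$ is contained in $\mathrm{Acc}_e$, and is therefore $e$-progressive. So it equals $\mathrm{Acc}_e$. Together with (4), this shows that $N\cap\mathrm{Acc}_e$ is a fixed point of $F_\rho$.

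Finally, suppose $F_\rho(R)\subseteq R$, and let $C=\{q:q\,\varepsilon\,N\to q\,\varepsilon\,R\}$. If $q\,\varepsilon\,N$ and all $e$-successors of $q$ lie in $C$, then $H(q)$ holds and all those successors lie in $R$. Hence $q\,\varepsilon\,R$. So $C$ is $e$-progressive, and $N\cap\mathrm{Acc}_e\subseteq R$. ∎

**Lemma 7 (substitution).** *Up to provable equivalence, $\|\cdot\|$ commutes with substitution of terms. For proper $A(y)$,*
$$\|B[A/Y]\|_\rho=\|B\|_{\rho[Y:=\hat A]},\qquad\text{where }\hat A=\{\langle y,a\rangle:a\,\varepsilon\,\|A(y)\|\}.$$

*Proof.* Use induction on formulas, for all environments, and Lemma 6. At a fixed point, the induction hypothesis says that the two operators $F$ agree on every class. Their least, or greatest, fixed points then contain each other by Lemma 6(iii). ∎

**Lemma 8 (self-realization).** *For each $L$-formula $A$ there is a program $s_A$ such that*
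$$\text{(i)}\ \ a\,\varepsilon\,\|A\|\to A,\qquad\qquad\text{(ii)}\ \ A\to s_A\rhd\|A\|.$$

*Proof.* Take $s_A=0$ for atoms and $\bot$, and put
$$s_{B\wedge C}=\langle s_B,s_C\rangle,\qquad s_{B\to C}=\lambda b.s_C,\qquad s_{\forall xB}=\lambda x.s_B,$$
$$s_{B\vee C}=\{\langle0,b\rangle:B\wedge b\,\varepsilon\,s_B\}\cup\{\langle1,c\rangle:C\wedge c\,\varepsilon\,s_C\},$$
$$s_{\exists xB}=\{\langle x,b\rangle:B\wedge b\,\varepsilon\,s_B\}.$$
These are programs because Σ-formulas may contain arbitrary $L$-formulas. We prove (i) and (ii) by simultaneous induction.

For $\exists xB$, (i) is immediate. If $\exists xB$ holds, then $s_{\exists xB}$ is inhabited by (ii) for $B$. Each of its members $\langle x,b\rangle$ satisfies $B(x)$, so $b$ realizes $B(x)$. Disjunction is treated in the same way. The cases $\wedge$ and $\forall$ follow directly from Lemma 6.

Suppose that $a$ realizes $B\to C$ and that $B$ holds. By (ii), $B$ has a realizer $b$. Then $ab$ contains a realizer of $C$, and $C$ holds by (i). Conversely, suppose that $B\to C$ holds and $b$ realizes $B$. Then $B$ holds by (i), so $C$ holds, and $s_C\rhd\|C\|$. ∎

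For the fixed point axioms we need a computational form of monotonicity. Write
$$k:R\Rightarrow R'\quad\text{for}\quad\forall y,a\,(a\,\varepsilon\,R_y\to k\langle y,a\rangle\rhd R'_y).$$
For $P=\mu Yy.B$ or $P=\nu Yy.B$, put $B_\rho(D)=\{\langle y,b\rangle:b\,\varepsilon\,\|B\|_{\rho[Y:=D]}\}$.

**Lemma 9.** *There are programs $m_A^X(k,a)$ and terms $\mathrm{fold}_B(f)$ and $\mathrm{unfold}_B(f)$, independent of $\rho,R,R',D$, with the following properties.*

*(i) If $k:R\Rightarrow R'$ and $a\,\varepsilon\,\|A\|_{\rho[X:=R]}$, then $m_A^X(k,a)\rhd\|A\|_{\rho[X:=R']}$.*

*(ii) If $P=\mu Yy.B$ and $f:B_\rho(D)\Rightarrow D$, then $\mathrm{fold}_B(f):P_\rho\Rightarrow D$.*

*(iii) If $P=\nu Yy.B$ and $f:D\Rightarrow B_\rho(D)$, then $\mathrm{unfold}_B(f):D\Rightarrow P_\rho$.*

*The free object variables of $A$, respectively $P$, are further parameters of these programs.*

*Proof.* We first derive (ii) and (iii) from (i) for $B$. Write $m=m_B^Y$.

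For (ii), let $\mathrm{fold}_B(f)$ be
$$j:=\lambda\langle y,a\rangle.\ f\langle y,m(j,a0)\rangle.$$
Put $U=\{\langle y,a\rangle:j\langle y,a\rangle\rhd D_y\}$, so that $j:U\Rightarrow D$. Suppose $a0\rhd\|B\|_{\rho[Y:=U]}$. By (i), $m(j,a0)\rhd\|B\|_{\rho[Y:=D]}$, and so $j\langle y,a\rangle\rhd D_y$. Thus $F_\rho(U)\subseteq U$. Lemma 6 gives $P_\rho\subseteq U$, as required.

For (iii), let $\mathrm{unfold}_B(f)$ be
$$j:=\lambda\langle y,a\rangle.\ \lambda v.\ m(j,f\langle y,a\rangle).$$
The only output of $j\langle y,a\rangle$ is the inner abstraction; call it $h(y,a)$. Put $U=\{\langle y,h(y,a)\rangle:a\,\varepsilon\,D_y\}$, so that $j:D\Rightarrow U$. For $a\,\varepsilon\,D_y$ we have $f\langle y,a\rangle\rhd\|B\|_{\rho[Y:=D]}$. Hence, by (i),
$$h(y,a)\,0=m(j,f\langle y,a\rangle)\rhd\|B\|_{\rho[Y:=U]}.$$
Thus $U\subseteq F_\rho(U)$. Lemma 6 gives $U\subseteq P_\rho$, as required.

We now prove (i) by induction on $A$, for all $X$ and $\rho$. If $X$ is not free in $A$, take $m_A^X(k,a)=a$. Otherwise use the following table, with the superscript $X$ suppressed.

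| $A$ | $m_A(k,a)$ |
|---|---|
| $X(t)$ | $k\langle t,a\rangle$ |
| $B\wedge C$ | $\{u:\exists b,c\,(a=\langle b,c\rangle\wedge u\,\varepsilon\,\langle m_B(k,b),m_C(k,c)\rangle)\}$ |
| $B_0\vee B_1$ | $\{u:\bigvee_{i<2}\exists b\,(a=\langle i,b\rangle\wedge u\,\varepsilon\,\langle i,m_{B_i}(k,b)\rangle)\}$ |
| $\exists xB$ | $\{u:\exists x,b\,(a=\langle x,b\rangle\wedge u\,\varepsilon\,\langle x,m_B(k,b)\rangle)\}$ |
| $\forall xB$ | $\lambda x.m_B(k,ax)$ |
| $B\to C$ | $\lambda b.m_C(k,ab)$ |
| $(\mu Yy.B)(t)$ | $\mathrm{fold}_B\big(\lambda\langle y,b\rangle.\lambda v.m_B(k,b)\big)\,\langle t,a\rangle$ |
| $(\nu Yy.B)(t)$ | $\mathrm{unfold}_B\big(\lambda\langle y,b\rangle.m_B(k,b0)\big)\,\langle t,a\rangle$ |

The first six rows are correct by Lemma 6 and the induction hypothesis. For implication, note that $\|B\|$ does not depend on the environment.

For the last two rows, put $\rho_0=\rho[X:=R]$, $\rho_1=\rho[X:=R']$ and $D^i=P_{\rho_i}$. Let $f$ be the displayed argument of fold or unfold. Parts (ii) and (iii) are available, because the induction hypothesis gives (i) for $B$ and $Y$.

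For $\mu$, suppose $b\,\varepsilon\,\|B\|_{\rho_0[Y:=D^1]}$. Then $m_B^X(k,b)\rhd\|B\|_{\rho_1[Y:=D^1]}$. So $\langle y,\lambda v.m_B^X(k,b)\rangle$ belongs to $F_{\rho_1}(D^1)=D^1$. Thus $f:B_{\rho_0}(D^1)\Rightarrow D^1$, and (ii) gives $\mathrm{fold}_B(f):D^0\Rightarrow D^1$.

For $\nu$, suppose $\langle y,b\rangle\,\varepsilon\,D^0$. Then $b0\rhd\|B\|_{\rho_0[Y:=D^0]}$, so $m_B^X(k,b0)\rhd\|B\|_{\rho_1[Y:=D^0]}$. Thus $f:D^0\Rightarrow B_{\rho_1}(D^0)$, and (iii) gives $\mathrm{unfold}_B(f):D^0\Rightarrow D^1$. ∎

## 5. Proof of Theorem 1

Fix a derivation in the extension. For each line $A$ we construct a program $M$ with $T\vdash M\rhd\|A\|$. Any free variables of $M$ that are not free in $A$ are then replaced by $0$.

**Logic.** The usual realizers work, directly by Lemmas 6 and 7.

| Axiom | Program |
|---|---|
| $A\to(B\to A)$ | $\lambda a.\lambda b.a$ |
| $(A\to(B\to C))\to((A\to B)\to(A\to C))$ | $\lambda f.\lambda g.\lambda a.fa(ga)$ |
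| $A\to(B\to A\wedge B)$ | $\lambda a.\lambda b.\langle a,b\rangle$ |
| $A_0\wedge A_1\to A_i$ | $\lambda\langle a_0,a_1\rangle.a_i$ |
| $A_i\to A_0\vee A_1$ | $\lambda a.\langle i,a\rangle$ |
| $(A\to C)\to((B\to C)\to(A\vee B\to C))$ | $\lambda f.\lambda g.\lambda\langle i,a\rangle.\{u:(i=0\wedge u\,\varepsilon\,fa)\vee(i=1\wedge u\,\varepsilon\,ga)\}$ |
| $\bot\to A$, and $x=x$ | $0$ |
| $x=y\to(A(x)\to A(y))$ | $\lambda d.\lambda a.a$ |
| $\forall xA\to A(t)$ | $\lambda f.ft$ |
| $A(t)\to\exists xA$ | $\lambda a.\langle t,a\rangle$ |

Modus ponens corresponds to application. Let $x$ not be free in $B$. From a program $M$ for $B\to A$ we obtain $\lambda b.\lambda x.Mb$ for $B\to\forall xA$. From a program $M$ for $A\to B$ we obtain $\lambda\langle x,a\rangle.Ma$ for $\exists xA\to B$.

**Axioms of $T$.** Use Lemma 8(ii).

**Fixed point axioms.** By Lemmas 6(iii) and 7,
$$a\,\varepsilon\,\|P(y)\|\leftrightarrow a0\rhd\|B[P/Y]\|.$$
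Hence $\langle\lambda a.a0,\ \lambda b.\lambda v.b\rangle$ realizes (Fix).

Suppose that $g$ realizes the premise of (Ind), and put $f=\lambda\langle y,b\rangle.gyb$. By Lemma 7, $f:B_\rho(\hat A)\Rightarrow\hat A$. By Lemma 9(ii), the term
$$\lambda g.\lambda y.\lambda a.\ \mathrm{fold}_B(f)\langle y,a\rangle$$
realizes (Ind). If $g$ realizes the premise of (Coind), the same $f$ satisfies $f:\hat A\Rightarrow B_\rho(\hat A)$. Replacing fold by unfold therefore gives a realizer of (Coind).

**Transfinite induction.** Suppose that $f$ realizes the premise of TI(≺). Declare
$$k:=\lambda x.\ fx(\lambda y.\lambda d.ky).$$
Assume $ky\rhd\|A(y)\|$ for all $y\prec x$. By Lemma 8(i) for the formula $y\prec x$, the term $\lambda y.\lambda d.ky$ realizes $\forall y(y\prec x\to A(y))$. Hence $kx\rhd\|A(x)\|$. By TI(≺) in $T$, this holds for all $x$. So $\lambda f.k$ realizes the instance.

**Strong Collection.** Suppose that $f$ realizes $\forall x(x\in a\to\exists yA)$. Consider the Σ-formulas
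$$W(x,y,r):\Leftrightarrow\langle y,r\rangle\,\varepsilon\,fx0,$$
$$K(b):\Leftrightarrow\forall x\in a\,\exists y,r\,(y\in b\wedge W)\ \wedge\ \forall y\in b\,\exists x,r\,(x\in a\wedge W).$$
For $x\in a$ there are $y,r$ with $W(x,y,r)$, and for all such $y,r$ we have $r\,\varepsilon\,\|A(x,y)\|$. By SC in $T$, applied to $\exists r\,W$, some $b$ satisfies $K(b)$. Put
$$p_b=\lambda x.\lambda d.\{\langle y,\langle0,r\rangle\rangle:y\in b\wedge W(x,y,r)\},$$
$$q_b=\lambda y.\lambda d.\{\langle x,\langle0,r\rangle\rangle:x\in a\wedge W(x,y,r)\}.$$
For every $b$ with $K(b)$, the term $p_b$ realizes $\forall x\in a\,\exists y\in b\,A$, and $q_b$ realizes $\forall y\in b\,\exists x\in a\,A$. Indeed, $K(b)$ says that the relevant classes of outputs are inhabited, and the property of $W$ shows that all outputs are correct. So the instance is realized by
$$\lambda f.\{\langle b,\langle p_b,q_b\rangle\rangle:K(b)\}.$$

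**Dependent Choice.** Suppose that $f$ realizes the premise of RDC, and let $W(u,a,v,b,r)$ be $\langle v,\langle b,r\rangle\rangle\,\varepsilon\,fua$. If $a$ realizes $A(u)$, then some $v,b,r$ satisfy $W$. For all such $v,b,r$, the element $b$ realizes $A(v)$ and $r$ realizes $B(u,v)$. Consider the Σ-formulas
$$J(h,n,u,a,v,r):\Leftrightarrow\exists b\,\big(h(n)=\langle u,a\rangle\wedge h(n+1)=\langle v,b\rangle\wedge W(u,a,v,b,r)\big),$$
$$K(h,x,c):\Leftrightarrow\mathrm{Fn}(h,\langle x,c\rangle)\wedge\forall n\in\omega\,\exists u,a,v,r\ J(h,n,u,a,v,r).$$
Here $n+1$ is the successor in $\omega$, and $\forall n\in\omega$ abbreviates $\exists w\,(w=\omega\wedge\forall n\in w\ldots)$.

Let $c$ realize $A(x)$. By RDC in $T$, applied to the class $\hat A$, some $h$ satisfies $K(h,x,c)$. For any such $h$, induction on $n$ shows that all its values lie in $\hat A$. Let $g_h$ be the sequence of first coordinates of $h$. Then $\mathrm{Fn}(g_h,x)$ holds. By Lemma 8(i) for Nx, the term
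$$t_h=\lambda u.\lambda v.\lambda d.\{\langle a,r\rangle:\exists n\in\omega\ J(h,n,u,a,v,r)\}$$
realizes $\forall u\forall v(\mathrm{Nx}(g_h,u,v)\to A(u)\wedge B(u,v))$. So the instance is realized by
$$\lambda f.\lambda x.\lambda c.\{z:\exists h,g,s\,(K(h,x,c)\wedge g=g_h\wedge s\,\varepsilon\,s_{\mathrm{Fn}(g,x)}\wedge z=\langle g,\langle s,t_h\rangle\rangle)\}.$$

**Conclusion.** Suppose that the derivation ends in an $L$-sentence $\varphi$. Define App by Lemma 5 from the finitely many abstractions used above, including those needed for Lemma 8 at $\varphi$. Then $T$ proves that $\|\varphi\|$ is inhabited. By Lemma 8(i), $T\vdash\varphi$. ∎

## 6. Proof of Corollary 2

HA has lists by the usual coding, and induction on numbers is TI for the relation $x=y+1$. It remains to prove two lemmas.

**Lemma 10.** *AS has lists.*

*Proof.* Take $0=\emptyset$ and $\langle x,y\rangle=\{\{x\},\{x,y\}\}$. Pairs are inhabited, hence different from $0$. Suppose $\langle x,y\rangle=\langle x',y'\rangle$. Comparing members gives $x=x'$, then $y=x\vee y=y'$, and symmetrically $y'=x\vee y'=y$. In every case $y=y'$.

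Call a set $c$ a *chain* if each of its members is $0$ or has the form $\langle x,t\rangle$ with $t\in c$. Let $\mathrm{List}(s)$ say that $s$ belongs to some chain. Let $t\sqsubseteq s$ say that $t$ belongs to every chain containing $s$. The set $\{0\}$ is a chain. If $c$ is a chain and $s\in c$, then $c\cup\{\langle x,s\rangle\}$ is a chain. This gives the closure properties of List.

Suppose that $A$ satisfies the premises of list induction, and let $B(s)$ be $\mathrm{List}(s)\to A(s)$. Then $B(s)\wedge\forall u\in s\,B(u)$ follows by ∈-induction. Indeed, a list $s$ is either $0$ or $\langle x,t\rangle$ for a list $t$, and in the second case $t\in\{x,t\}\in s$.

By list induction, every list $s$ belongs to a least chain $c_s$, where $c_0=\{0\}$ and $c_{\langle x,s\rangle}=c_s\cup\{\langle x,s\rangle\}$. Since $t\sqsubseteq s\leftrightarrow t\in c_s$, the laws for $\sqsubseteq$ follow. ∎

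**Lemma 11.** *ZF and IZF + RDC have accessible parts.*

For ZF this is the familiar fact that well-foundedness of a class relation can be tested on sets.

*Proof.* We first show that for each formula $\varphi(r,p)$ and each $q$ there is a set $w$ with
$$q\in w\quad\text{and}\quad\forall r\in w\,\big(\forall p\in w\,\varphi(r,p)\to\forall p\,\varphi(r,p)\big).\tag{5}$$

In ZF, start with $w_0=\{q\}$. Obtain $w_{n+1}$ from $w_n$ by adding, for each $r\in w_n$, all $p$ of least rank with $\neg\varphi(r,p)$. Take $w=\bigcup_nw_n$.

In IZF, fix $r$. The truth values $\{z\in\{0\}:\varphi(r,p)\}$, as $p$ varies, form a set by Power Set and Separation. By Collection, all of them are attained with $p$ in some set $b$. Then $\forall p\in b\,\varphi(r,p)$ implies $\forall p\,\varphi(r,p)$. By Collection and Union, for every set $v$ there is therefore a set $v'$ with $\forall r\in v\,(\forall p\in v'\,\varphi\to\forall p\,\varphi)$. Using RDC, iterate this step $\omega$ times from $\{q\}$ and take the union. This proves (5).

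Now let $\mathrm{Acc}_e(q)$ be
$$\forall w,u\,\Big[q\in w\wedge\forall r\in w\,\big(\forall p\in w\,(e(r,p)\to p\in u)\to r\in u\big)\to q\in u\Big].$$
Suppose that all $e$-successors of $q$ satisfy $\mathrm{Acc}_e$, and that $w,u$ satisfy the antecedent. Every successor of $q$ in $w$ then lies in $u$, so $q\in u$. Thus $\mathrm{Acc}_e$ is $e$-progressive.

Let $C$ be $e$-progressive and assume $\mathrm{Acc}_e(q)$. Choose $w$ by (5) for the formula $e(r,p)\to C(p)$, and put $u=\{r\in w:C(r)\}$. Then $w,u$ satisfy the antecedent. Hence $q\in u$, and $C(q)$ holds. ∎

**Remark.** Over CZF, Subset Collection for all formulas also holds in the extension. CZF proves Fullness [1]: for any $a,b$ there is a set $F$ of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ contains a member of $F$. If $\forall x\in a\,\exists y\in b\,A$, then SC gives a total relation all of whose pairs satisfy $A$. Hence the ranges of the members of $F$ witness Subset Collection. So every schema of CZF except Bounded Separation extends conservatively.

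## 7. Proof of Theorem 3

We bound the construction already given. Let $n$ be the length of the input. Constants and polynomials may depend on $d$ and on the base theory.

**Programs.** After constructing the program $M(\bar x)$ for a line, introduce the closed term $r=\lambda[\bar x].M$, and use the application $r[\bar x]$ in later lines. This prevents repeated copying.

Construct $s_A$ and $m_A^X$ once for each relevant subformula $A$ and variable $X$. Each uses the program of an immediate subformula at most once, apart from uses inside abstractions. An abstraction term contains only a label and a list of variables, and its body is stored once in the formula $\Theta$ of Lemma 5. Hence there are polynomially many abstractions, each with a body of polynomial length. The formula App is obtained by substituting $\Theta$ into a fixed template from Lemma 4, so it has polynomial length.

**Realizability formulas.** Let $\ell(A)$ be the greatest length of $G_A$ and the $E_A^X$. Each entry of the table in Section 4 uses at most one formula belonging to each immediate subformula. Thus, for connectives and quantifiers, $\ell(A)$ is at most the sum of the values at the immediate subformulas plus $p(n)$, for a fixed polynomial $p$.

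The formulas $e^*$ and $\mathrm{Acc}_e$ are obtained by substituting $e$ into fixed templates. Hence $\ell(P(t))\le c\,\ell(B)+p(n)$ for a constant $c$. It follows that $\ell(A)\le c^d\,n\,p(n)$ for every relevant $A$.

**Derivations.** Each instance of list induction, and each instance of Lemma 11, is proved by a substitution instance of a fixed schematic derivation. Lemma 4 requires one step for each subformula of $\Theta$, together with monotonicity proofs of polynomial length. Lemma 6 involves no recursion on formulas.

The proofs of Lemmas 7–9 make one recursive call for each immediate subformula at a connective or quantifier, with the same environments. At a fixed point operator they make boundedly many calls. In those calls the environments are extended by classes built from boundedly many copies of the current environments and of the formulas bounded above. A branch passes through at most $d$ fixed point operators. So each use of these lemmas makes $O(n)$ calls, all involving formulas of polynomial length.

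Each call, and each case in Section 5, contributes an instance of a fixed schematic argument. The additional steps are manipulation of tuples and finite conjunctions or disjunctions, renaming of bound variables, and replacement of equals or equivalents. All have derivations of polynomial length.

Finally, eliminate the two defined symbols $0$ and $\langle\cdot,\cdot\rangle$ by introducing a variable for each subterm. This has polynomial cost. All the constructions are explicit syntactic recursions obeying these bounds, so they run in polynomial time. ∎

## 8. Limits of the theorem

Both parts of the following proposition use standard arguments.

**Proposition 12.**

*(a) There is a predicate $Q=\nu Yy.B$ such that $\mathsf{ZF}^\nu(\mathrm{TI}(\in),\mathrm{SC})$ proves Con(ZF) from either of the sentences*
$$\forall a\,\exists b\,\forall x\,(x\in b\leftrightarrow x\in a\wedge Q(x)),\qquad\forall x\,(Q(x)\vee\neg Q(x)).$$

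*(b) $\mathsf{PA}^{\mu\nu}$ with full induction on numbers proves Con(PA).*

*Proof.* (a) The two sentences are equivalent. The first, applied to singletons, gives the second, since membership is decidable. Given the second, use SC to collect $\{x\}$ or $\emptyset$ for each $x\in a$, according as $Q(x)$ holds or fails. The union of the resulting set witnesses the first.

Code ∈-formulas in negation normal form, and write ${\sim}\varphi$ for the dual of $\varphi$. Tarski's clauses for literals, $\wedge$, $\vee$, $\forall$ and $\exists$ define a strictly positive operator on pairs $\langle\varphi,s\rangle$ of a formula and an assignment. Let $Q$ be its greatest fixed point, and assume the two sentences. Since $Q$ is decidable, induction on $\varphi$ gives
$$\forall s\,\big(Q(\langle{\sim}\varphi,s\rangle)\leftrightarrow\neg Q(\langle\varphi,s\rangle)\big).$$
Indeed, decidability makes this statement symmetric in $\varphi$ and ${\sim}\varphi$. It therefore suffices to check atoms, $\vee$ and $\exists$, where the step is intuitionistically valid. Thus $Q$ is a decidable full satisfaction predicate.

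Every coded Separation axiom is satisfied: apply the first sentence to the set $\{\langle\varphi,s[x/v]\rangle:x\in a\}$. Every coded Collection axiom is satisfied by SC. The finitely many other axioms of ZF are satisfied by Tarski's clauses. Induction on derivations now gives Con(ZF).

(b) Let $W=\mu Y\alpha.\forall\beta(\beta<\alpha\to Y(\beta))$, where $<$ is the standard ordering of type $\varepsilon_0$. Gentzen's lemma [16, Ch. 10] is intuitionistically valid. It assigns to each formula $A$ a formula $A^+$ such that $A^+$ is progressive if $A$ is, and $A^+(\alpha)\to\forall\beta<\omega^\alpha A(\beta)$.

By (Ind), $W\subseteq W^+$. Hence $W(\alpha)\to W(\omega^\alpha)$. Induction on numbers puts every finite tower of $\omega$'s in $W$. Since $W$ is downward closed, it contains all notations. Now (Ind) gives transfinite induction on $\varepsilon_0$, and Gentzen's consistency proof gives Con(PA). ∎

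By Gödel's second incompleteness theorem, neither Separation nor excluded middle can be extended in Corollary 2(3), provided ZF is consistent. Likewise, Theorem 1(b) fails without its hypothesis on accessible parts.
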